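\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\s{\sigma}
\def\cG{\mathcal{G}}
\def\I{\mathbb{I}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Leading Groups and Dimension Polynomials]{Leading Groups and Dimension Polynomials for Affine Partial Difference Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McGrath's theorem that a difference algebraic group, with any finite number of commuting difference operators, is defined by finitely many difference equations and has a dimension polynomial. The proof filters the group one coordinate at a time and applies Dickson's lemma. It covers all generalised difference algebraic groups and uses no induction on the number of operators.
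\end{abstract}
\maketitle

\section*{Introduction}

Difference algebraic groups are matrix groups whose defining equations may involve commuting endomorphisms $\s_1,\dots,\s_n$ as well as the ring operations. Their coordinate rings need not be Noetherian. Nevertheless, Wibmer \cite{Wibmer} for $n=1$ and McGrath \cite{McGrath} for all $n$ proved that finitely many equations always suffice, and that the size of the group is measured by a polynomial. The purpose of this paper is to give a short proof of McGrath's theorem.

The idea can be explained in terms of group shifts, without any difference algebra. Let $\cG$ be an affine algebraic group and let $G$ be a closed, shift-stable subgroup of $\cG^{\N^n}$. List the points of $\N^n$ in degree-lexicographic order, and read an element of $G$ one coordinate at a time. If every coordinate before position $\alpha$ equals $1$, the possible values at $\alpha$ form a closed subgroup of $\cG$, which we call a leading group. Leading groups behave like the pivots of a matrix in echelon form: their dimensions add up to the dimensions of the truncations of $G$, and they distinguish $G$ from its proper closed subgroups. Since the ordering is translation invariant, they can only shrink when an entry of $\alpha$ increases. Finiteness then comes from Dickson's lemma.

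For the precise statements, let $k$ be a field with commuting endomorphisms $\s=\{\s_1,\dots,\s_n\}$. The terminology is recalled in Sections \ref{sec:prelim} and \ref{sec:gen}. The main results of \cite{McGrath} are the following.

\begin{introtheorem}[Corollary \ref{cor:hopf}]\label{thm:A}
In a finitely $\s$-generated $k$-$\s$-Hopf algebra, every $\s$-Hopf ideal has a finite set of $\s$-generators.
\end{introtheorem}

\begin{introtheorem}[Corollary \ref{cor:dim}]\label{thm:B}
If $G$ is a $\s$-closed subgroup of an algebraic group over $k$, then the dimension of its $i$-th Zariski closure $G[i]$ is given, for all large $i$, by a numerical polynomial in $i$ of degree at most $n$.
\end{introtheorem}

McGrath derives both from a stronger statement \cite[Theorems 6.4 and 8.5]{McGrath}. It concerns generalised $\s$-algebraic groups, which are like sequences of Zariski closures except that an equation may first appear at a stage later than its order. This is the statement we prove.

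\begin{introtheorem}[Theorems \ref{thm:ideal} and \ref{thm:dim}]\label{thm:C}
Let $(G_i)_{i\in\N}$ be a generalised $\s$-algebraic group over $k$. There is a numerical polynomial $\Phi$ of degree at most $n$ such that, for all large $i$,
\[
\I(G_{i+1})=\bigl(\I(G_i),\s_1(\I(G_i)),\dots,\s_n(\I(G_i))\bigr)
\qquad\text{and}\qquad \dim(G_i)=\Phi(i).
\]
\end{introtheorem}

As in \cite{McGrath}, the characteristic is arbitrary, the $\s_j$ need not be surjective on $k$, and the groups need not be reduced or connected. The proof in \cite{McGrath} is the only one we know of for $n>1$, and the sequel \cite{McGrathJH} relies on it. It uses an induction on $n$ together with an induction on the distance between $(G_i)_{i\in\N}$ and its Zariski closures. We replace both inductions by two short lemmas on leading groups, Lemmas \ref{lem:pivots} and \ref{lem:shift}. Apart from Dickson's lemma, we quote only textbook facts about algebraic groups, and no result of \cite{McGrath} or \cite{Wibmer} is used.

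The ingredients have a history. For $n=1$, the leading groups of the Zariski closures are the kernels of the maps $G[i]\to G[i-1]$ studied by Wibmer, and both \cite{Wibmer} and \cite{McGrath} identify two groups by comparing a kernel and an image. Fixing coordinates one after another is also the principle of the stabiliser chains of Sims \cite{Sims}. Proving finite generation through leading monomials is Gordan's approach to the Hilbert basis theorem \cite{Gordan}, now part of the theory of Gr\"obner bases \cite{CLO}. Obtaining dimension polynomials by counting lattice points is the method of Kolchin \cite{Kolchin}; see \cite{Levin} for the difference case.

The closest recent use of these ideas is by Dong \cite{Dong}, who develops leading terms and standard bases for shift-stable groups of finitely supported maps from $\N^n$ to a finite group. That work concerns generators of abstract groups, whereas we need equations for group schemes. Chain conditions for group shifts were proved by Kitchens and Schmidt \cite{KS} for compact Lie groups and by Phung \cite{Phung} for algebraic groups. What we add is the observation that the leading monomials of the equations of all the leading groups form a single upward closed set of lattice points, and that this gives Theorem \ref{thm:C} directly.

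Section \ref{sec:prelim} collects the standard facts we need, and Section \ref{sec:gen} defines the objects in the theorems. Leading groups are introduced in Section \ref{sec:leading}. The two halves of Theorem \ref{thm:C} are proved, independently of each other, in Sections \ref{sec:ideal} and \ref{sec:dim}. Section \ref{sec:compare} compares the argument with the original one.

Throughout, rings are commutative with $1$, and $0\in\N$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Difference Algebra}

A \textbf{$\s$-ring} is a ring with commuting endomorphisms $\s_1,\dots,\s_n$. We fix a \textbf{$\s$-field} $k$, that is, a $\s$-ring which is a field. Let $T$ be the free commutative monoid on $\s_1,\dots,\s_n$. Put $\ord(\s_1^{a_1}\cdots\s_n^{a_n})=a_1+\dots+a_n$ and $T[i]=\{\tau\in T\mid\ord(\tau)\leq i\}$. We also put
\[
\s_0=\id .
\]

A \textbf{$k$-$\s$-algebra} is a $k$-algebra with a $\s$-ring structure extending that of $k$, and a \textbf{$\s$-ideal} is an ideal stable under every $\s_j$. Either is \textbf{finitely $\s$-generated} if it is generated, as an algebra or as an ideal respectively, by the elements $\tau(f)$ with $\tau\in T$ and $f$ in some finite set. A \textbf{$k$-$\s$-Hopf algebra} is a $k$-$\s$-algebra $B$ with a $k$-Hopf algebra structure whose comultiplication $\Delta$, antipode $S$ and counit $\epsilon$ commute with every $\s_j$. Here $\s_j$ acts on $B\otimes_kB$ through both factors. A \textbf{$\s$-Hopf ideal} is a Hopf ideal which is a $\s$-ideal.

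\subsection{Algebraic Groups}

An \textbf{algebraic group} is an affine group scheme of finite type over $k$. Closed subgroups $H\leq K$ correspond to Hopf ideals $\I(H)\subseteq k[K]$. The \textbf{image} $\phi(K)$ of a morphism $\phi\colon K\to K'$ of algebraic groups is the closed subgroup of $K'$ defined by the kernel of $k[K']\to k[K]$. Dimension means Krull dimension, and it is unchanged by extension of the base field. We use three standard facts.
\begin{enumerate}
\item[(F1)] For a morphism $\phi\colon K\to K'$, we have $\dim(K)=\dim(\ker\phi)+\dim(\phi(K))$ \cite[Section 5c]{Milne}.
\item[(F2)] For a morphism $\phi\colon K\to K'$ and a $k$-algebra $R$, each point of $\phi(K)(R)$ lifts to $K(R')$ for some faithfully flat extension $R\subseteq R'$ \cite[Sections 14.1 and 15.5]{Waterhouse}.
\item[(F3)] A $k$-Hopf algebra is the directed union of its finitely generated Hopf subalgebras \cite[Section 3.3]{Waterhouse}.
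\end{enumerate}

\begin{lemma}\label{lem:five}
Let $\phi\colon K\to K'$ be a morphism of algebraic groups. If a closed subgroup $H\leq K$ contains $\ker\phi$ and satisfies $\phi(H)=\phi(K)$, then $H=K$.
\end{lemma}
\begin{proof}
Let $g\in K(R)$. By (F2) applied to $\phi|_H$, there are $R'\supseteq R$ and $h\in H(R')$ with $\phi(h)=\phi(g)$. Then $h^{-1}g\in(\ker\phi)(R')\subseteq H(R')$, so $g\in H(R')\cap K(R)=H(R)$.
\end{proof}

\subsection{Monomials}

For $\alpha,\beta\in\N^r$, write $|\alpha|$ for the sum of the entries of $\alpha$, and write $\beta\leq\alpha$ if $\alpha-\beta\in\N^r$. A set $U\subseteq\N^r$ is \textbf{upward closed} if $U+\N^r\subseteq U$. \textbf{Dickson's lemma} \cite[Chapter 2, Section 4]{CLO} says that every such $U$ equals $D+\N^r$ for some finite set $D$.

Let $\prec$ be the degree-lexicographic order on $\N^r$, which compares $|\alpha|$ first and breaks ties lexicographically. It is a well-order, and $\alpha\prec\beta$ implies $\alpha+\gamma\prec\beta+\gamma$. The \textbf{leading exponent} of a non-zero $f\in k[Y]=k[Y_1,\dots,Y_s]$ is the $\prec$-largest $\mu\in\N^s$ such that $Y^\mu$ occurs in $f$. For an ideal $J\subseteq k[Y]$, the set $E(J)$ of leading exponents of its non-zero elements is upward closed.

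A polynomial in $\mathbb{Q}[t]$ is \textbf{numerical} if its values at large integers are integers. We include the proofs of two classical facts.

\begin{lemma}\label{lem:monomials}\leavevmode
\begin{enumerate}
\item[(a)] If $J\subseteq J'$ are ideals of $k[Y]$ and $E(J')\subseteq E(J)$, then $J=J'$.
\item[(b)] If $U\subseteq\N^{n+1}$ is upward closed, then the number of $\alpha\in\N^{n+1}\setminus U$ with $|\alpha|=i$ is given, for all large $i$, by a numerical polynomial in $i$ of degree at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, choose $f\in J'\setminus J$ with least leading exponent. Subtracting an element of $J$ with the same leading term gives an element of $J'\setminus J$ with smaller leading exponent, a contradiction.

(b) Write $U=D+\N^{n+1}$ with $D$ finite. For $C\subseteq D$, let $\beta_C$ be the entrywise maximum of $C$, with $\beta_\emptyset=0$. For $i\geq|\beta_C|$ there are $\binom{i-|\beta_C|+n}{n}$ points $\alpha\geq\beta_C$ with $|\alpha|=i$. By inclusion--exclusion, the required number is $\sum_{C\subseteq D}(-1)^{\#C}\binom{i-|\beta_C|+n}{n}$ for all $i\geq|\beta_D|$.
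\end{proof}

\section{Generalised Difference Algebraic Groups}\label{sec:gen}

This section recalls the definitions of \cite[Sections 2--4]{McGrath}. Let $\cG$ be an algebraic group over $k$, with $A=k[\cG]$. For $\tau\in T$, let ${}^\tau\cG$ be the base change of $\cG$ along $\tau\colon k\to k$, with coordinate ring ${}^\tau\!A=A\otimes_{k,\tau}k$. Put
\[
\cG[i]=\prod_{\tau\in T[i]}{}^\tau\cG,\qquad
k[\cG[i]]=\bigotimes_{\tau\in T[i]}{}^\tau\!A,\qquad
k\{\cG\}=\bigcup_{i\in\N}k[\cG[i]].
\]
The maps ${}^\tau\!A\to{}^{\s_j\tau}\!A$, $a\otimes c\mapsto a\otimes\s_j(c)$, make $k\{\cG\}$ a $k$-$\s$-algebra with $\s_j(k[\cG[i]])\subseteq k[\cG[i+1]]$. For $a\in A$, the element $\tau(a)$ is $a\otimes1\in{}^\tau\!A$. The Hopf structure on ${}^\tau\!A$ comes from base change, so $\Delta(\tau(a))=\tau(\Delta(a))$, and likewise for $S$ and $\epsilon$. Hence $k\{\cG\}$ is a $k$-$\s$-Hopf algebra.

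\begin{definition}\label{def:gen}
A \textbf{generalised $\s$-algebraic group} with respect to $\cG$ is a sequence of closed subgroups $G_i\leq\cG[i]$, $i\in\N$, such that
\[
\s_j(\I(G_i))\subseteq\I(G_{i+1})\qquad\text{for all $i\in\N$ and $0\leq j\leq n$.}
\]
\end{definition}

The case $j=0$ says that $\I(G_i)\subseteq\I(G_{i+1})$, so this is \cite[Definition 4.1.1]{McGrath}.

A \textbf{$\s$-closed subgroup} $G$ of $\cG$ is the group functor on $k$-$\s$-algebras represented by $k\{\cG\}/\I(G)$, for a $\s$-Hopf ideal $\I(G)$. Its \textbf{Zariski closures} $G[i]\leq\cG[i]$ are defined by $\I(G[i])=\I(G)\cap k[\cG[i]]$. This is a Hopf ideal, being the kernel of the Hopf algebra morphism $k[\cG[i]]\to k\{\cG\}/\I(G)$. Since $\I(G)$ is a $\s$-ideal, $(G[i])_{i\in\N}$ is a generalised $\s$-algebraic group.

\section{Properties of Leading Groups}\label{sec:leading}

Order $T\cong\N^n$ by $\prec$. Then $\nu\prec\tau$ implies $\ord(\nu)\leq\ord(\tau)$ and $\s_j\nu\prec\s_j\tau$. Fix generators $y=(y_1,\dots,y_s)$ of the $k$-algebra $A=k[\cG]$ that vanish at the identity. The tuple $\tau(y)$ then generates the $k$-algebra ${}^\tau\!A$, and the equations $\tau(y)=0$ define the trivial subgroup of ${}^\tau\cG$.

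\begin{definition}
Let $H\leq\cG[i]$ be a closed subgroup and let $\tau\in T[i]$. Let $H_\tau$ be the kernel of the projection $H\to\prod_{\nu\prec\tau}{}^\nu\cG$. The \textbf{leading group} $L_\tau(H)$ is the image of the projection $H_\tau\to{}^\tau\cG$.
\end{definition}

In terms of equations, $L_\tau(H)$ is cut out of ${}^\tau\cG$, in the coordinates $\tau(y)$, by the ideal
\begin{equation}\label{eq:J}
J_\tau(H)=\{f\in k[Y]\mid f(\tau(y))\in\I(H_\tau)\},
\quad\text{where}\quad
\I(H_\tau)=\I(H)+\bigl(\nu(y)\mid\nu\prec\tau\bigr)\subseteq k[\cG[i]].
\end{equation}
In particular, $k[L_\tau(H)]\cong k[Y]/J_\tau(H)$. Our first lemma says what the leading groups remember about $H$.

\begin{lemma}\label{lem:pivots}
Let $H\leq K\leq\cG[i]$ be closed subgroups.
\begin{enumerate}
\item[(a)] We have $\dim(H)=\sum_{\tau\in T[i]}\dim(L_\tau(H))$.
\item[(b)] If $L_\tau(H)=L_\tau(K)$ for all $\tau\in T[i]$, then $H=K$.
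\end{enumerate}
\end{lemma}
\begin{proof}
List $T[i]$ as $\tau_1\prec\dots\prec\tau_r$ and consider the chain
\[
H=H_{\tau_1}\geq H_{\tau_2}\geq\dots\geq H_{\tau_r}\geq1 .
\]
The projection $H_{\tau_p}\to{}^{\tau_p}\cG$ has image $L_{\tau_p}(H)$, and its kernel is the next term of the chain. So (a) follows from (F1). For (b), compare the chains of $H$ and $K$. Both end in $1$. If the terms following $H_{\tau_p}$ and $K_{\tau_p}$ agree, then $H_{\tau_p}=K_{\tau_p}$ by Lemma \ref{lem:five}, applied to the projection $K_{\tau_p}\to{}^{\tau_p}\cG$. Taking $p=r,\dots,1$ in turn gives $H=K$.
\end{proof}

\begin{remark}
This is where the group structure is needed. Take $n=1$, $\cG=\mathbb{G}_a^2$ and $y=(x,z)$. The ideals $(xz,\s(xz))$ and $(xz,\s(xz),x\s(z))$ of $k[\cG[1]]$ are nested and distinct, but they are not Hopf ideals, and formula \eqref{eq:J} assigns $(Y_1Y_2)$ to both of them for each $\tau\in T[1]$.
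\end{remark}

Our second lemma says that leading groups shrink under shifts.

\begin{lemma}\label{lem:shift}
Let $0\leq j\leq n$, and let $H\leq\cG[i]$ and $K\leq\cG[i+1]$ be closed subgroups with $\s_j(\I(H))\subseteq\I(K)$. Then, for every $\tau\in T[i]$,
\[
E(J_\tau(H))\subseteq E(J_{\s_j\tau}(K))
\qquad\text{and}\qquad
\dim(L_{\s_j\tau}(K))\leq\dim(L_\tau(H)).
\]
\end{lemma}
\begin{proof}
Since $\nu\prec\tau$ implies $\s_j\nu\prec\s_j\tau$, we have $\s_j(\I(H_\tau))\subseteq\I(K_{\s_j\tau})$ by \eqref{eq:J}. For $f\in k[Y]$, let $f^{\s_j}$ be the result of applying $\s_j$ to the coefficients of $f$. Then $\s_j(f(\tau(y)))=f^{\s_j}(\s_j\tau(y))$, and therefore
\[
f\in J_\tau(H)\quad\Longrightarrow\quad f^{\s_j}\in J_{\s_j\tau}(K).
\]
A field endomorphism is injective, so $f$ and $f^{\s_j}$ have the same leading exponent. This gives the first claim. The implication also shows that $k[L_{\s_j\tau}(K)]$ is a quotient of
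\[
k[Y]/(f^{\s_j}\mid f\in J_\tau(H))\cong k[L_\tau(H)]\otimes_{k,\s_j}k,
\]
which gives the second.
\end{proof}

Now let $(G_i)_{i\in\N}$ be a generalised $\s$-algebraic group with respect to $\cG$. We index all of its leading groups at once by homogenising with $\s_0$. For $\alpha=(\alpha_0,\dots,\alpha_n)\in\N^{n+1}$, put
\[
\s^\alpha=\s_0^{\alpha_0}\s_1^{\alpha_1}\cdots\s_n^{\alpha_n}\in T,\qquad
L_\alpha=L_{\s^\alpha}(G_{|\alpha|}),\qquad
J_\alpha=J_{\s^\alpha}(G_{|\alpha|}).
\]
For each $i$, the map $\alpha\mapsto\s^\alpha$ is a bijection from $\{\alpha\in\N^{n+1}\mid|\alpha|=i\}$ to $T[i]$. Let $e_0,\dots,e_n$ be the unit vectors of $\N^{n+1}$. Lemma \ref{lem:shift}, with $H=G_{|\alpha|}$ and $K=G_{|\alpha|+1}$, gives
\begin{equation}\label{eq:monotone}
E(J_\alpha)\subseteq E(J_{\alpha+e_j})
\quad\text{and}\quad
\dim(L_{\alpha+e_j})\leq\dim(L_\alpha)
\qquad\text{for all $\alpha\in\N^{n+1}$ and $0\leq j\leq n$.}
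\end{equation}

\section{Ideal Generation Property}\label{sec:ideal}

\begin{theorem}\label{thm:ideal}
For every generalised $\s$-algebraic group $(G_i)_{i\in\N}$ with respect to $\cG$, there is an $m\in\N$ such that
\[
\I(G_{i+1})=\bigl(\I(G_i),\s_1(\I(G_i)),\dots,\s_n(\I(G_i))\bigr)\qquad\text{for all $i\geq m$.}
\]
\end{theorem}
\begin{proof}
Each $E(J_\alpha)$ is upward closed, so by \eqref{eq:monotone} the set
\[
U=\{(\alpha,\mu)\in\N^{n+1}\times\N^s\mid\mu\in E(J_\alpha)\}
\]
is upward closed. By Dickson's lemma, $U=D+\N^{n+1+s}$ with $D$ finite. Choose $m$ such that $|\beta|\leq m$ for all $(\beta,\lambda)\in D$.

Fix $i\geq m$. Since the $\s_j$ commute with $\Delta$, $S$ and $\epsilon$, the sets $\s_0(\I(G_i)),\dots,\s_n(\I(G_i))$ generate a Hopf ideal of $k[\cG[i+1]]$. Let $K$ be the closed subgroup it defines. We have $G_{i+1}\leq K$ by Definition \ref{def:gen}, and we must prove equality. By Lemma \ref{lem:pivots}(b), it suffices to show that the inclusion $J_{\s^\alpha}(K)\subseteq J_\alpha$ is an equality whenever $|\alpha|=i+1$.

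Let $\mu\in E(J_\alpha)$, and choose $(\beta,\lambda)\in D$ with $(\beta,\lambda)\leq(\alpha,\mu)$. As $|\beta|\leq m<|\alpha|$, there is some $0\leq j\leq n$ with $\beta\leq\alpha-e_j$. Then $(\alpha-e_j,\mu)\in U$, and so
\[
\mu\in E(J_{\alpha-e_j})\subseteq E(J_{\s^\alpha}(K)),
\]
where the inclusion is Lemma \ref{lem:shift} applied to $G_i$ and $K$ with $\tau=\s^{\alpha-e_j}$. Hence $J_{\s^\alpha}(K)=J_\alpha$ by Lemma \ref{lem:monomials}(a).
\end{proof}

\begin{corollary}\label{cor:hopf}
Every $\s$-Hopf ideal $I$ of a finitely $\s$-generated $k$-$\s$-Hopf algebra $B$ is finitely $\s$-generated.
\end{corollary}
\begin{proof}
Suppose first that $B=k\{\cG\}$, so that $I=\I(G)$ for a $\s$-closed subgroup $G$ of $\cG$. Theorem \ref{thm:ideal}, applied to the Zariski closures of $G$, shows that $I=\bigcup_i\I(G[i])$ is $\s$-generated by $\I(G[m])$ for some $m$. This ideal of the Noetherian ring $k[\cG[m]]$ is finitely generated, so $I$ is finitely $\s$-generated.

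In general, (F3) provides a finitely generated Hopf subalgebra $A=k[\cG]$ of $B$ containing a finite set of $\s$-generators of $B$. The maps ${}^\tau\!A\to B$, $a\otimes c\mapsto c\,\tau(a)$, combine to give a surjective $k$-algebra morphism $\varphi\colon k\{\cG\}\to B$ that commutes with every $\s_j$. It is a Hopf algebra morphism, because the structure maps of $B$ commute with every $\tau$. Thus $\varphi^{-1}(I)$ is a $\s$-Hopf ideal. By the first case it has a finite set of $\s$-generators, and their images $\s$-generate $I$.
\end{proof}

\section{Dimension Polynomials}\label{sec:dim}

\begin{theorem}\label{thm:dim}
For every generalised $\s$-algebraic group $(G_i)_{i\in\N}$ with respect to $\cG$, there is a numerical polynomial $\Phi$ of degree at most $n$ with $\dim(G_i)=\Phi(i)$ for all large $i$.
\end{theorem}
\begin{proof}
By \eqref{eq:monotone}, each set $U_d=\{\alpha\in\N^{n+1}\mid\dim(L_\alpha)<d\}$ is upward closed. Since $0\leq\dim(L_\alpha)\leq\dim(\cG)$, Lemma \ref{lem:pivots}(a) gives
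\[
\dim(G_i)=\sum_{|\alpha|=i}\dim(L_\alpha)
=\sum_{d=1}^{\dim(\cG)}\#\{\alpha\in\N^{n+1}\setminus U_d\mid|\alpha|=i\}.
\]
Now apply Lemma \ref{lem:monomials}(b) to each term of the last sum.
\end{proof}

Taking $G_i=G[i]$ gives Theorem \ref{thm:B}.

\begin{corollary}\label{cor:dim}
For every $\s$-closed subgroup $G$ of $\cG$, there is a numerical polynomial $\Phi$ of degree at most $n$ with $\dim(G[i])=\Phi(i)$ for all large $i$.
\end{corollary}

\begin{example}
We revisit the running example of \cite{McGrath}. Let $n=2$, let $\cG=\mathbb{G}_m$ with $k[\cG]=k[x,x^{-1}]$, and fix an integer $c\geq4$. Define $G_i$ by the equations
\[
\nu\bigl(\s_1^2\s_2(x)\,\s_2^4(x)\bigr)=1\qquad\text{for all $\nu\in T$ with $\ord(\nu)\leq i-c$.}
\]
The equation indexed by $\nu$ expresses the coordinate at $\nu\s_2^4$ in terms of an earlier one, and the remaining coordinates are free. Hence $L_\alpha$ is trivial if $\alpha\geq(c-4,0,4)$, and is $\mathbb{G}_m$ otherwise. Therefore
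\[
\Phi(t)=\binom{t+2}{2}-\binom{t-c+2}{2}.
\]
For $c=4$ and $c=5$ this is $4t-2$ and $5t-5$, in agreement with \cite[Example 8.8]{McGrath}.
\end{example}

\section{Comparison with the Original Proof}\label{sec:compare}

Three parts of the proof in \cite{McGrath} have become unnecessary.

The first is the induction on $n$. McGrath works with the whole kernel of $G_i\to G_{i-1}$, which lies in a product of $\binom{i+n-1}{n-1}$ base changes of $\cG$. To control these growing groups, she turns them into a generalised difference algebraic group for the $n-1$ operators $\s_j\s_n^{-1}$ \cite[Section 5]{McGrath}. Each leading group lies in a single base change of $\cG$, so all the ideals $J_\alpha$ belong to one polynomial ring $k[Y]$ and can be compared directly.

The second is the passage to the inversive closure of $k$, which is needed in \cite{McGrath} to undo base changes and to form $\s_n^{-1}$. Leading exponents are unchanged when $\s_j$ is applied to coefficients, so we never invert an operator.

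The third is the induction on the distance from the Zariski closures. It uses the Zariski indicators, projections and extensions of \cite[Sections 4.1--4.3]{McGrath}, and it is carried out once for each half of the theorem \cite[Propositions 6.2 and 8.3]{McGrath}. Here the delay with which an equation appears is recorded by the extra exponent $\alpha_0$, and Dickson's lemma treats that exponent like any other.

\end{document}
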